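\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\V}{\bm{V}}
\newcommand{\W}{\bm{W}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\ff}{\bm{f}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
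\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{On the absence of self-contact for thin filaments in Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed, inextensible elastic filament of fixed radius $\eps$ which is coupled to a 3D Stokes fluid by the slender body Neumann-to-Dirichlet map. We prove that the fluid alone keeps two strands from colliding. The solution exists, and the gap between strands is at least $e^{-c(1+t)}$, for as long as the curvature stays below a fixed multiple of $1/\eps$ and no three strands gather at the scale $\eps$. If the bending energy includes a strain-gradient term, whose coefficient may be as small as a constant times $\eps^4$, both conditions hold for all time for thin filaments below the least bending energy of a curve with a triple point. This gives unique global solutions for large data, including trefoil knots, and the knot type is preserved without any contact force. For knots of nearly minimal energy, the gap closes as $t\to\infty$. The main tool is a lubrication identity for the Stokes equations which is uniform in the width and shape of the gap.
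\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{5pt}

\section{Introduction}
We study the motion of a closed elastic filament of radius $\eps>0$ in a Stokes fluid in $\R^3$. The centerline $\X(s,t)$, $s\in\T=\R/\Z$, evolves by
\begin{equation}\label{eq:evol}
\X_t=-\mc{L}_\eps(\X)\big[\mc{A}_\delta\X-(\tau\X_s)_s\big]\,,\qquad \abs{\X_s}=1\,,\qquad \mc{A}_\delta=\p_s^4-\delta\p_s^6\,.
\end{equation}
Here $\tau$ is the tension, $\delta\ge0$, and $\mc{L}_\eps(\X)$ is the \emph{slender body Neumann-to-Dirichlet (NtD) map} of Mori, Ohm and Spirn \cite{MOS}, obtained by solving the Stokes equations outside the tube of radius $\eps$ about $\X$. For $\delta=0$ this is the slender body free boundary problem, and a full well-posedness theory for it is the goal set out by Ohm in \cite{OhmLaplace}. For $\delta>0$ the bending energy carries a strain-gradient correction.

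Our main result, Theorem \ref{thm:main}, says that for every $\delta\ge0$ a solution of \eqref{eq:evol} cannot end in a collision of two strands while its curvature is small compared to $1/\eps$. We use it to obtain global solutions for large, possibly knotted data when $\delta\gtrsim\eps^4$ (Theorem \ref{thm:global}), and we show that for knots of low energy contact takes place exactly at $t=\infty$ (Theorem \ref{thm:knots}).

\emph{Main motivation:} The decomposition of the NtD map about the straight filament was carried out for the Laplace equation in \cite{OhmLaplace} and for the Stokes equations in \cite{OhmStokes}. It leads to local well-posedness of \eqref{eq:evol} with $\delta=0$ when $\eps$ is small compared to the distance between strands \cite{OhmFBP}. Global results are known when $\mc{L}_\eps$ is replaced by resistive force theory \cite{AO} or by a nonlocal approximation \cite{OhmNonlocal}, but these models do not resolve the fluid between nearby strands. A large data theory for \eqref{eq:evol} has to do so. The bending energy does not penalize self-intersection, a knotted loop pushes its strands together as it relaxes, and the boundary value problem defining $\mc{L}_\eps$ degenerates when they touch. We therefore need information about $\mc{L}_\eps$ for gaps that are arbitrarily small compared to $\eps$, where it is far from the straight operator.

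\emph{Related results:} A bound on the viscous dissipation does not by itself exclude collisions, even for smooth rigid bodies \cite{Starovoitov}. No-collision theorems for disks and spheres \cite{Hillairet,HT,HS} are instead proved by testing the force balance with a field adapted to the gap. For deformable structures, Grandmont and Hillairet \cite{GH} proved that a damped beam above a 2D fluid does not touch a flat wall. They bound the integral of the reciprocal of the gap, a quantity known from the theory of thin films \cite{BF}. The damping was recently removed by Liu \cite{Liu}. In three dimensions, Bukal, Kukavica, Li and Muha \cite{BKLM} exclude contact between a plate and a flat wall for sufficiently regular solutions.

We take from these works the choice of functional and the idea of testing with a Poiseuille-type field. Three features of \eqref{eq:evol} call for new arguments. First, both walls of the gap bend and slide, and the contact may be at a point, along a curve, or anything in between. Second, only the angle average of the traction is known, so a test field must be constant on each cross section. Our field is then not divergence-free, and we need a pressure bound which survives as the gap closes. Third, the test field must be inextensible, since we have no control of the tension near contact.

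\subsection{Geometry}\label{subsec:geom}
We say that a regular closed $C^2$ curve $\X$ is \emph{embedded at radius $\eps$} if its curvature is less than $1/\eps$ and its closed normal disks of radius $\eps$ are pairwise disjoint. This is an open condition in $C^2$. We write
\[
d(\bx)=\operatorname{dist}(\bx,\X(\T))-\eps\,,\qquad \Sigma_\eps=\{d<0\}\,,\quad \Gamma_\eps=\{d=0\}\,,\quad \Omega_\eps=\{d>0\}\,,
\]
and let $\bn$ be the unit normal to $\Gamma_\eps$ pointing into the fluid domain $\Omega_\eps$. For a unit-speed curve, $\bk=\X_{ss}$ is the curvature vector.

Fix a large absolute constant $\Lambda$. We call $s,s'\in\T$ \emph{remote} if their distance $\abs{s-s'}$ in $\T$ is at least $4\Lambda\eps$. Let $\mc{X}_\eps$ be the set of unit-speed curves $\X:\T\to\R^3$ which are embedded at radius $\eps$ and satisfy:
\begin{enumerate}
\item[(H1)] $\abs{\bk}\le(\Lambda^2\eps)^{-1}$ on $\T$;
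\item[(H2)] no open ball of radius $\Lambda\eps$ contains three points $\X(s_1),\X(s_2),\X(s_3)$ with $s_1,s_2,s_3$ pairwise remote.
\end{enumerate}
The \emph{gap} of $\X\in\mc{X}_\eps$ is
\[
h(\X)=\min\big\{\abs{\X(s)-\X(s')}\;:\;s,s'\text{ remote}\big\}-2\eps\,.
\]
It is positive (Lemma \ref{lem:feet}), but it has no positive lower bound on $\mc{X}_\eps$.

The letter $C$ denotes absolute constants, which are also independent of $\Lambda$. The letter $c$ and the constants in $O(\cdot)$ may depend on $\eps$ and on any parameters that we list. Unless stated otherwise, they are uniform over $\X\in\mc{X}_\eps$, and in particular independent of the gap.

\subsection{Slender body Neumann-to-Dirichlet map}
Let $\X$ be embedded at radius $\eps$. Let $\mc{V}$ be the space of fields $\W\in L^6(\Omega_\eps)$ with $\nabla\W\in L^2(\Omega_\eps)$ whose trace on $\Gamma_\eps$ is constant on each cross section. We identify this trace with a function $\V\in H^{1/2}(\T)$. The slender body boundary value problem of \cite{MOS} asks for a Stokes flow $\bu\in\mc{V}$ such that the total force exerted on the fluid by the cross section at $s$ is a given $\ff(s)$. In weak form, $\div\bu=0$ and
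\begin{equation}\label{eq:BVP}
\int_{\Omega_\eps}(\nabla\bu+\nabla\bu^{\rm T}):\nabla\W\,d\bx=\ip{\ff,\V}\qquad\text{for all }\W\in\mc{V}\text{ with }\div\W=0\,.
\end{equation}
Then $\mc{L}_\eps(\X)[\ff]$ is the trace $\bv$ of $\bu$.

The term with $\nabla\bu^{\rm T}$ in \eqref{eq:BVP} vanishes. Indeed, if $\bu,\W\in\mc{V}$ have smooth traces, extend them to $\Sigma_\eps$ by $\bv(s)$ and $\V(s)$. The expression $\nabla\bu^{\rm T}:\nabla\W-\div\bu\,\div\W$ integrates to zero over $\R^3$, and it vanishes pointwise in $\Sigma_\eps$, where the gradients are $\bv_s\otimes\nabla s$ and $\V_s\otimes\nabla s$. So it integrates to zero over $\Omega_\eps$, and by density the same holds for all $\bu,\W\in\mc{V}$.

On an exterior Lipschitz domain the divergence has a bounded right inverse from $L^2$ to fields with zero trace and gradient in $L^2$ \cite[Chapter III]{Galdi}. Hence
\[
a_{\X}(\bv,\bv)=\min\big\{\norm{\nabla\bu}_{L^2(\Omega_\eps)}^2\;:\;\bu\in\mc{V},\ \div\bu=0,\ \bu|_{\Gamma_\eps}=\bv\big\}
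\]
defines a bounded, coercive, symmetric form on $H^{1/2}(\T)$, and $a_{\X}(\bv,\V)=\ip{\mc{L}_\eps^{-1}\bv,\V}$. Moreover, the minimizer $\bu$ has a pressure $p\in L^2(\Omega_\eps)$, and
\begin{equation}\label{eq:weak}
a_{\X}(\bv,\V)=\int_{\Omega_\eps}\big(\nabla\bu:\nabla\W-p\div\W\big)\,d\bx\qquad\text{for every }\W\in\mc{V}\text{ with trace }\V\,.
\end{equation}
We call $(\bu,p)$ the \emph{flow generated by} $\bv$.

\subsubsection{Statement of main theorems}
Let $m=2$ if $\delta=0$ and $m=3$ if $\delta>0$. A \emph{solution} of \eqref{eq:evol} on $[0,T)$ is a pair $(\X,\tau)$ satisfying the equation, with
\begin{equation}\label{eq:class}
\X\in W^{1,8}(0,T';H^{1/2})\cap L^8(0,T';H^{2m-1/2})\,,\qquad \tau\in L^8(0,T';H^{1/2})\qquad\text{for all }T'<T\,,
\end{equation}
and with each $\X(t)$ embedded at radius $\eps$. Such an $\X$ is continuous with values in $H^3$. The solutions of \cite{OhmFBP} belong to this class. We call a field $\bv$ along $\X$ \emph{inextensible} if $\X_s\cdot\bv_s=0$. The velocity $\X_t$ is inextensible, so
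\begin{equation}\label{eq:energy}
\frac{d}{dt}\mc{E}_\delta(\X)=-2D\,,\qquad \mc{E}_\delta(\X):=\int_\T\big(\abs{\bk}^2+\delta\abs{\bk_s}^2\big)\,ds\,,\qquad D:=a_{\X}(\X_t,\X_t)\,.
\end{equation}

\begin{theorem}[Two strands cannot collide]\label{thm:main}
The following holds if the absolute constant $\Lambda$ is large enough. Let $\eps>0$ and $\delta\ge0$, and let $\X^{\rm in}\in H^{2m-1/2}(\T)$ be a unit-speed curve embedded at radius $\eps$. Then \eqref{eq:evol} has a unique maximal solution with $\X(0)=\X^{\rm in}$, defined on an interval $[0,T_*)$.

Suppose that $0<T\le T_*$ and that $\X(t)$ satisfies {\rm(H1)} and {\rm(H2)} for $0\le t<T$. Then
\begin{equation}\label{eq:main}
h(\X(t))\ge e^{-c(1+t)}\,,\qquad \int_0^t\norm{\X_{sss}}_{L^2}^2\,dt'\le c(1+t)\qquad\text{for }0\le t<T\,,
\end{equation}
where $c=c(\eps,\delta,\X^{\rm in})$ is independent of $T$. If in addition $T<\infty$, then $T<T_*$.
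\end{theorem}

Miura \cite[Theorem 1.1]{Miura} proved that a closed immersed $H^2$ curve of unit length with a point of multiplicity $k\ge2$ satisfies
\begin{equation}\label{eq:LiYau}
\int\abs{\bk}^2\,ds\ge\varpi k^2\,,\qquad \varpi=28.109\ldots\,,
\end{equation}
and that this is sharp in $\R^3$. Below $4\varpi$, the energy alone keeps the strands of a thin filament apart. Every knotted curve lies above this level, since its bending energy is at least $16\pi^2\approx157.9$ by the F\'ary--Milnor theorem \cite{Milnor}. Our next result reaches $9\varpi\approx253$.

\begin{theorem}[Global well-posedness]\label{thm:global}
For each $0<M<9\varpi$ there is $\eps_0(M)>0$ with the following property. Let $0<\eps\le\eps_0$ and $\delta\ge M^2\Lambda^8\eps^4$. For every $\X^{\rm in}$ as in Theorem \ref{thm:main} with $\mc{E}_\delta(\X^{\rm in})\le M$, we have $T_*=\infty$, and \eqref{eq:main} holds for all $t\ge0$. In particular, the knot type of $\X(t)$ never changes.
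\end{theorem}

The gap need not have a positive lower bound which is uniform in time.

\begin{theorem}[Contact in infinite time]\label{thm:knots}
There is an absolute constant $\eta>0$ such that if, in Theorem \ref{thm:global}, $M\le16\pi^2+\eta$, $\delta\le\eta$, and $\X^{\rm in}$ is a nontrivial knot, then
\[
\int_0^\infty h(\X(t))^2\,dt<\infty\qquad\text{and}\qquad\lim_{t\to\infty}h(\X(t))=0\,.
\]
\end{theorem}

Both results apply to every $(2,j)$ torus knot type, $j\ge3$ odd. The curves
\[
\vartheta\mapsto\big((1+\rho\cos j\vartheta)\cos2\vartheta,\ (1+\rho\cos j\vartheta)\sin2\vartheta,\ \rho\sin j\vartheta\big)\,,
\]
rescaled to unit length, converge smoothly to a doubly covered circle as $\rho\to0$, so their bending energy tends to $16\pi^2$ (compare \cite{GRvdM}). They satisfy all of the hypotheses if we fix a small $\rho$ and then take $\eps$ small and $\delta=M^2\Lambda^8\eps^4$.

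\begin{remark}
For $\delta\sim\eps^4$, the strain-gradient term is comparable to the bending term only at wavelengths $\lesssim\eps^2$, far below the radius. Its sole purpose is to guarantee (H1). For $\delta=0$, Theorem \ref{thm:main} is a continuation criterion: we do not prove that (H1) persists, so we do not obtain unconditional global existence in that case. We also leave open collisions of three or more strands, which can seal off a channel of fluid.
\end{remark}

\subsubsection{The contact functional and key lemmas}
Let $\X\in\mc{X}_\eps$. We call $s\in\T$ a \emph{foot} of $\bx\in\R^3$ if $(\bx-\X(s))\cdot\X_s(s)=0$ and $\abs{\bx-\X(s)}<\Lambda\eps$. A point has at most two feet (Lemma \ref{lem:feet}). For a foot $s_i$ of $\bx\in\overline{\Omega_\eps}$ we write
\[
\rho_i=\abs{\bx-\X(s_i)}\,,\qquad d_i=\rho_i-\eps\,,\qquad \bn_i=(\bx-\X(s_i))/\rho_i\,,
\]
and for a function $\V$ on $\T$ we write $\V_i(\bx)=\V(s_i(\bx))$. Where there are two feet, $g=d_1+d_2$ is the local width of the gap. The \emph{gap region} is
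\[
G=\{\bx\in\Omega_\eps\;:\;\bx\text{ has two feet and }g(\bx)<\eps/5\}\,.
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\eps/10]$ and $\chi=0$ on $[\eps/6,\infty)$. Any expression containing the factor $\chi(g)$ is extended by zero outside $G$. We define a functional $J$ and a weight $\omega>0$ by
\[
J(\X)=\int_G\Psi(g)\,d\bx\,,\quad \Psi(g)=\frac{\chi(g)}{g^2}\,;\qquad \omega^2=\begin{cases}g&\text{in }G\,,\\ \eps/5&\text{in }\Omega_\eps\setminus G\,.\end{cases}
\]
Since the gap has width about $g$, the functional $J$ is comparable to a surface integral of $1/g$. This is just singular enough to detect contact at a single point.

\begin{lemma}[Contact functional]\label{lem:J}
For $\X\in\mc{X}_\eps$ we have $\log(1/h(\X))\le c(1+J(\X))$. Along any solution which stays in $\mc{X}_\eps$, the function $J(\X(t))$ is locally absolutely continuous with derivative $J'(\X)[\X_t]$, where $J'(\X)$ is the linear functional \eqref{eq:Jprime}.
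\end{lemma}

\begin{lemma}[Pressure bound]\label{lem:pressure}
Let $\X\in\mc{X}_\eps$ and let $(\bu,p)$ be the flow generated by $\bv\in H^{1/2}(\T)$. Then
\[
\int_{\{0<d<\eps\}}\omega^2p^2\,d\bx\le c\int_{\Omega_\eps}\abs{\nabla\bu}^2\,d\bx\,.
\]
\end{lemma}

The next lemma is the center of the argument. It says that the work done by the force $\mc{L}_\eps^{-1}\bv$ against a displacement which opens the gap at the rate $\Delta g$ is, up to a controlled error, an exact derivative.

\begin{lemma}[Lubrication identity]\label{lem:lub}
Let $\X\in\mc{X}_\eps$, let $\bv\in H^{1/2}(\T)$ be inextensible, and let $\V\in H^1(\T)$ satisfy
\begin{equation}\label{eq:match}
\abs{\V}\le A\ \text{ on }\T\,,\qquad \abs{\V_1\cdot\bn_1+\V_2\cdot\bn_2+\Delta g}\le A\sqrt g\ \text{ in }G\,.
\end{equation}
Then
\begin{equation}\label{eq:lub}
\big|a_{\X}(\bv,\V)+6J'(\X)[\bv]\big|\le c(A)\,a_{\X}(\bv,\bv)^{1/2}\big(1+J(\X)^{1/2}+\norm{\V_s}_{L^2}\big)\,.
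\end{equation}
In addition, every $\bv\in H^{1/2}(\T)$ satisfies
\begin{equation}\label{eq:crude}
\norm{\mc{L}_\eps^{-1}\bv}_{H^{-1}}\le c\,h(\X)^{-1}a_{\X}(\bv,\bv)^{1/2}\,.
\end{equation}
\end{lemma}

A field satisfying \eqref{eq:match} has to depend on the curvature, so the elastic work against it is not bounded by the energy. However, its leading part has a favorable sign.

\begin{lemma}[Separating field]\label{lem:field}
Let $\X\in\mc{X}_\eps\cap H^{2m-1/2}$ with $\mc{E}_\delta(\X)\le M$. There is an inextensible $\V\in H^1(\T)$ which satisfies \eqref{eq:match}, with $A$ depending only on $\eps$, and
\[
\norm{\V_s}_{L^2}\le c(1+\norm{\bk_s}_{L^2})\,,\qquad -\ip{\mc{A}_\delta\X,\V}\ge\tfrac12\norm{\bk_s}_{L^2}^2-c(\delta,M)\,.
\]
\end{lemma}

We also need a local theory that allows gaps much smaller than $\eps$. For $h_0>0$, let $\mc{X}_\eps(h_0)=\{\X\in\mc{X}_\eps:h(\X)\ge h_0\}$.

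\begin{lemma}[Local theory]\label{lem:local}
Let $\delta\ge0$ and $h_0>0$.
\begin{enumerate}
\item[(a)] Each $\X^{\rm in}$ as in Theorem \ref{thm:main} gives rise to a unique maximal solution, and $T_*>0$.
\item[(b)] For $\X\in\mc{X}_\eps(h_0)$ we have $c(h_0)^{-1}\norm{\bv}_{H^{1/2}}^2\le a_{\X}(\bv,\bv)\le c(h_0)\norm{\bv}_{H^{1/2}}^2$.
\item[(c)] If $T<\infty$ and $\X(t)\in\mc{X}_\eps(h_0)$ for $0\le t<T$, then $T<T_*$.
\end{enumerate}
\end{lemma}

Finally, a knot of low energy is never close to a balance of elastic forces.

\begin{lemma}[Force on a knot]\label{lem:knot}
There is an absolute $\eta>0$ such that, if $0\le\delta\le\eta$ and $\X\in\mc{X}_\eps\cap H^{2m-1/2}$ is a nontrivial knot with $\mc{E}_\delta(\X)\le16\pi^2+\eta$, then
\[
\norm{\mc{A}_\delta\X-(\tau\X_s)_s}_{H^{-1}}\ge\eps/C\qquad\text{for every }\tau\in H^{1/2}(\T)\,.
\]
\end{lemma}

\subsection{Proof of Theorems \ref{thm:main}--\ref{thm:knots}}
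We first deduce the three theorems from the key lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are Lemma \ref{lem:local}(a). In the rest of this proof $c$ may depend on $\delta$ and $M=\mc{E}_\delta(\X^{\rm in})$. By \eqref{eq:energy}, $\mc{E}_\delta(\X(t))\le M$ and $\int_0^TD\,dt\le M/2$. For almost every $t<T$, let $\V$ be the field of Lemma \ref{lem:field} for the curve $\X(t)$. Since $\V$ is inextensible, the tension drops out when we test \eqref{eq:evol} with it:
\[
a_{\X}(\X_t,\V)=-\ip{\mc{A}_\delta\X,\V}\ge\tfrac12\norm{\bk_s}_{L^2}^2-c\,.
\]
Write $J(t)=J(\X(t))$. Lemmas \ref{lem:J} and \ref{lem:lub} give
\[
6\frac{dJ}{dt}+\frac12\norm{\bk_s}_{L^2}^2\le c+cD^{1/2}\big(1+J^{1/2}+\norm{\bk_s}_{L^2}\big)\le\frac14\norm{\bk_s}_{L^2}^2+c(1+D)+c(DJ)^{1/2}\,.
\]
Let $J^*(t)=\max_{[0,t]}J$. Integrating in time and using the Cauchy--Schwarz inequality, we get
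\[
6J(t)+\frac14\int_0^t\norm{\bk_s}_{L^2}^2\,dt'\le6J(0)+c(1+t)+c\big(tJ^*(t)\big)^{1/2}\,.
\]
The right side is nondecreasing in $t$, so it also bounds $6J^*(t)$. Therefore $J^*(t)\le2J(0)+c(1+t)$. Both bounds in \eqref{eq:main} follow, the first by Lemma \ref{lem:J}. If $T<\infty$, the gap is bounded below on $[0,T)$, and Lemma \ref{lem:local}(c) gives $T<T_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By \eqref{eq:energy} and Theorem \ref{thm:main} with $T=T_*$, it suffices to show that every unit-speed curve with $\mc{E}_\delta\le M$ satisfies (H1) and (H2). For (H1), once $2M\Lambda^4\eps^2\le1$ we have
\[
\norm{\bk}_{L^\infty}^2\le\norm{\bk}_{L^2}^2+\norm{\bk}_{L^2}\norm{\bk_s}_{L^2}\le M+\frac{M}{2\sqrt\delta}\le\frac1{\Lambda^4\eps^2}\,.
\]
Suppose that (H2) fails along a sequence of curves with bending energy at most $M$ and radii tending to zero. For any two of the three offending parameters, $\abs{\X(s)-\X(s')}\le\frac12\abs{s-s'}$. On the other hand, the energy bound gives $\abs{\X(s)-\X(s')}\ge(1-\sqrt{M\abs{s-s'}})\abs{s-s'}$. Thus $\abs{s-s'}\ge1/(4M)$. After translation, a subsequence converges weakly in $H^2$ and strongly in $C^1$ to a unit-speed curve with a triple point and bending energy at most $M$. This contradicts \eqref{eq:LiYau}.
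\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
The curve $\X(t)$ is knotted and lies in $\mc{X}_\eps$ for all $t$. Lemma \ref{lem:knot} and \eqref{eq:crude} give
\[
\eps/C\le\norm{\mc{L}_\eps^{-1}\X_t}_{H^{-1}}\le c\,h^{-1}D^{1/2}
\]
for almost every $t$. So $h^2\le cD$ is integrable.

Suppose that $h(\X(t_n))\ge2h_0>0$ with $t_n\to\infty$, and let $t_n'$ be the first time after $t_n$ at which $h=h_0$. The integrability of $h^2$ shows that $t_n'$ exists and that $t_n'-t_n\to0$. By Lemma \ref{lem:local}(b) and \eqref{eq:energy}, $\X(t_n')-\X(t_n)\to0$ in $H^{1/2}$. These differences are bounded in $C^1$, so they tend to zero uniformly. Then the two gaps cannot differ by $h_0$, a contradiction.
\end{proof}

It remains to prove the key lemmas. We prove Lemma \ref{lem:J} in section \ref{sec:gap}, Lemma \ref{lem:pressure} in section \ref{sec:pressure}, Lemma \ref{lem:lub} in section \ref{sec:lub}, Lemma \ref{lem:field} in section \ref{sec:field}, Lemma \ref{lem:local} in section \ref{sec:local}, and Lemma \ref{lem:knot} in section \ref{sec:knot}.

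\section{Geometry of the gap}\label{sec:gap}

\subsection{Setup and tools}
A closed curve has total curvature at least $2\pi$, so (H1) forces $\Lambda^2\eps\le1/(2\pi)$. Arcs of length $20\Lambda\eps$ are therefore proper arcs of $\T$. Also, (H1) gives
\begin{equation}\label{eq:chord}
\abs{\X(s)-\X(s')}\ge\tfrac12\abs{s-s'}\qquad\text{for }\abs{s-s'}\le4\Lambda\eps\,.
\end{equation}

\begin{lemma}[Feet]\label{lem:feet}
Let $\X$ be a unit-speed $C^2$ curve satisfying {\rm(H1)}, and let $\bx\in\R^3$.
\begin{enumerate}
\item[(a)] If $s$ is a foot of $\bx$, there is no other foot within $10\Lambda\eps$ of $s$, and
\[
\abs{\bx-\X(\sigma)}^2\ge\abs{\bx-\X(s)}^2+\tfrac12\abs{\sigma-s}^2\qquad\text{for }\abs{\sigma-s}\le10\Lambda\eps\,.
\]
In particular, under {\rm(H2)} there are at most two feet.
\item[(b)] If $\abs{\bx-\X(\sigma)}<\Lambda\eps$, then $\sigma$ is within $2\Lambda\eps$ of a foot $s$ with $\abs{\bx-\X(s)}\le\abs{\bx-\X(\sigma)}$.
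\item[(c)] Each foot $s_i$ is locally a $C^1$ function of $\bx$. Where $\rho_i>0$ we have $\nabla d_i=\bn_i$ and
\begin{equation}\label{eq:derivs}
\nabla s_i=\frac{\X_s(s_i)}{1-\rho_i\bk_i\cdot\bn_i}\,,\qquad \nabla^2\frac{\rho_i^2}{2}={\bf I}-\X_s(s_i)\otimes\nabla s_i\,,\qquad \Delta d_i=\frac1{\rho_i}-\frac{\bk_i\cdot\bn_i}{1-\rho_i\bk_i\cdot\bn_i}\,.
\end{equation}
\item[(d)] $\X$ is embedded at radius $\eps$ if and only if $h(\X)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the arc in (a), the second derivative of $\abs{\bx-\X(\sigma)}^2$ is $2-2(\bx-\X)\cdot\bk\ge2-22/\Lambda\ge1$. This proves (a). For (b), let $s$ minimize $\abs{\bx-\X}$ over the component of $\{\abs{\bx-\X}<\Lambda\eps\}$ containing $\sigma$. By (a), this component lies within $2\Lambda\eps$ of $s$. Part (c) follows by implicit differentiation of $(\bx-\X(s_i))\cdot\X_s(s_i)=0$.

For (d), a point in two normal disks has two feet, which are remote by (a), so $h\le0$. Conversely, if $h\le0$, then by \eqref{eq:chord} a minimizing pair has $\abs{s-s'}>4\Lambda\eps$. Its chord is therefore normal to the curve at both ends, and the midpoint lies in both disks.
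\end{proof}

For the rest of this section and in sections \ref{sec:pressure}--\ref{sec:field}, $\X\in\mc{X}_\eps$. By (b), $d=\min_id_i$ at any point which has a foot. In $G$ we have $\nabla g=\bn_1+\bn_2$ and $\X(s_2)-\X(s_1)=\rho_1\bn_1-\rho_2\bn_2$. Hence
\[
(2\eps+h)^2\le\abs{\X(s_2)-\X(s_1)}^2=(2\eps+g)^2-\rho_1\rho_2\abs{\nabla g}^2\,.
\]
Together with \eqref{eq:derivs} and (H1), this gives the following facts in $G$:
\begin{equation}\label{eq:gfacts}
g\ge h\,,\qquad \abs{\nabla g}^2\le\frac{5g}{\eps}\le1\,,\qquad \bn_i\cdot\nabla g=\frac12\abs{\nabla g}^2\,,\qquad \abs{\nabla^2d_i}\le c\,,\qquad \Delta g\ge\frac1\eps\,.
\end{equation}

Using a periodic $C^1$ normal frame, let $\be_r(s,\theta)$ be the unit normal at $\X(s)$ with angle $\theta$. We use the coordinates
\begin{equation}\label{eq:coords}
\bx=\X(s)+(\eps+r)\be_r(s,\theta)\,,\quad 0<r<\eps\,,\qquad d\bx=(\eps+r)\big(1-(\eps+r)\bk\cdot\be_r\big)\,dr\,d\theta\,ds\,.
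\end{equation}
This map is a local diffeomorphism with Jacobian between $\eps/2$ and $3\eps$. Let $\wt G$ be the set of $(s,\theta,r)$ for which $\bx\in G$. It covers $G$ twice, once for each ordering of the feet. On $\wt G$ we always take $s_1=s$, so that $d_1=r$ and $\p_r=\bn_1\cdot\nabla$. Thus $\int_{\wt G}F\,d\bx=\int_G(F+F^\sharp)\,d\bx$, where $F^\sharp$ denotes $F$ with the labels $1$ and $2$ exchanged.

By \eqref{eq:gfacts}, in $\wt G$ we have $\p_rg\ge0$ and $\p_rd_2=\frac12\abs{\nabla g}^2-1\le-\frac12$. One therefore cannot leave $\wt G$ by decreasing $r>0$. So each ray $\{(s,\theta)=\text{const}\}$ meets $\wt G$ in an interval $0<r<r_*$, possibly empty, and $r_*\le2g$ throughout this interval. At $r=r_*$, either $d_2=0$ or $g=\eps/5$. Integration along rays gives
\begin{equation}\label{eq:rays}
\int_{\wt G}\frac{\abs{\psi(s_1)}^2}{g}\,d\bx\le c\norm{\psi}_{L^2(\T)}^2\,,\qquad \int_{\wt G}\frac{\abs{\bu-\bv_1}^2}{g^2}\,d\bx\le c\norm{\nabla\bu}_{L^2(\Omega_\eps)}^2
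\end{equation}
for $\psi\in L^2(\T)$ and for $\bu\in\mc{V}$ with trace $\bv$. The second bound is Hardy's inequality, because $g\ge r$ and $\bv_1$ is the value of $\bu$ at the start of the ray.

\subsection{Proof of Lemma \ref{lem:J}}
For the first claim we may assume $h<\eps/100$. Let $(s_1,s_2)$ be a minimizing pair in the definition of $h$. Its chord is normal to the curve at both ends. Let $\by_0\in\Gamma_\eps$ be the point of the chord at distance $\eps$ from $\X(s_1)$, so that $\X(s_2)=\by_0+(\eps+h)\bn(\by_0)$. The curvatures of $\Gamma_\eps$ are bounded by $c$. So, for $\by$ in a patch of $\Gamma_\eps$ about $\by_0$ whose size depends only on $\eps$, we have $\abs{(\by-\by_0)\cdot\bn(\by_0)}\le c\abs{\by-\by_0}^2$. By Lemma \ref{lem:feet}(b), such a point has a second foot, and
\[
g(\by)\le\abs{\by-\X(s_2)}-\eps\le h+c\abs{\by-\by_0}^2\le\eps/30
\]
after shrinking the patch. On the ray from $\by$, for $0<r<g(\by)$, we have $d_2>0$ and $g\le3g(\by)\le\eps/10$. Thus $\int\Psi(g)\,dr\ge1/(9g(\by))$ along this ray, and
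\[
cJ(\X)\ge\int_{\rm patch}\frac{dS}{h+\abs{\by-\by_0}^2}\ge c^{-1}\log\frac1h-c\,.
\]

For the second claim, note that the feet with $\rho_i\le2\eps$ remain nondegenerate and at most two in number under $C^2$-small perturbations of $\X$. So $J$ is defined on a $C^2$-neighborhood of $\X$, which includes curves that are not of unit speed. Consider first a path in this neighborhood which is $C^1$ in time with values in $C^2$, and let $\bv=\X_t$. Then $\p_td_i=-\bv_i\cdot\bn_i$, and $\Gamma_\eps$ has normal velocity $\bv\cdot\bn$. The transport theorem shows that $dJ/dt$ equals
\begin{equation}\label{eq:Jprime}
J'(\X)[\bv]:=-\int_{\wt G}\Psi'(g)\,\bv_1\cdot\bn_1\,d\bx-\int_{\Gamma_\eps}\Psi(g)\,\bv\cdot\bn\,dS\,.
\end{equation}
This is a bounded functional on $L^2(\T)$ whose norm is locally bounded in $\X\in C^2$. It is continuous in $\X$ for each fixed continuous $\bv$, and hence for each fixed $\bv\in L^2$. A solution belongs locally to $C_tC^2\cap H^1_tL^2$. We may therefore mollify it in time and pass to the limit in the integrated identity by dominated convergence. \qed

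\section{Bounds for the pressure}\label{sec:pressure}
In this section we prove Lemma \ref{lem:pressure}. We write $\norm{\nabla\bu}=\norm{\nabla\bu}_{L^2(\Omega_\eps)}$ and $U=\{0<d<\eps\}$.

\subsection{Bounds away from the surface}
On a ball $B\subset\Omega_\eps$, the equation $\nabla p=\Delta\bu$ gives $\norm{p-p_B}_{L^2(B)}\le C\norm{\nabla\bu}_{L^2(B)}$, where $p_B$ is the mean of $p$. Since $p$ is harmonic, we get
\begin{equation}\label{eq:interior}
\abs{\nabla p(\bx)}\le Cd(\bx)^{-5/2}\norm{\nabla\bu}_{L^2(B(\bx,d(\bx)/2))}\,,\qquad \norm{d\,\nabla p}_{L^2(\Omega_\eps)}\le C\norm{\nabla\bu}\,.
\end{equation}
The second bound follows from the first by Fubini's theorem. The next lemma expresses the fact that two strands cannot trap any fluid.

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
If $0<a\le d(\bx)\le\eps$, then $\abs{p(\bx)}\le c(a)\norm{\nabla\bu}$.
\end{lemma}

\begin{proof}
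The function $p$ is harmonic and square integrable, so it tends to zero at infinity. By \eqref{eq:interior}, it is enough to join $\bx$ to infinity by a path along which $\int d^{-5/2}\le c(a)$. Call a point \emph{clear} if its distance to the centerline is at least $\sqrt\Lambda\,\eps$.

We first join $\bx$ to a clear point. Consider the feet of $\bx$ with $\rho_i<3\sqrt\Lambda\,\eps$, of which there are one or two. We claim that some unit vector $\bm\nu$ satisfies
\[
\bm\nu\cdot\bn_i\ge0\,,\qquad \abs{\bm\nu\cdot\X_s(s_i)}\le1/\sqrt2
\]
for each of them. The lines through the origin in the plane $\bn_1^\perp$ form a circle of length $\pi$. For each $i$, the second condition excludes an open arc of length at most $\pi/2$, and two such arcs cannot cover the circle. We choose a remaining line and orient it so that $\bm\nu\cdot\bn_2\ge0$.

Follow these feet along the segment $\bx+\lambda\bm\nu$, $0\le\lambda\le2\sqrt\Lambda\,\eps$. By \eqref{eq:derivs} and (H1), each moves by at most $2\lambda$, its tangent turns by at most $C/\Lambda$, and $\p_\lambda^2(\rho_i^2/2)\ge\frac12-C/\Lambda\ge\frac14$. Thus $\rho_i(\lambda)^2\ge\rho_i(0)^2+\lambda^2/4$. By Lemma \ref{lem:feet}(a), this bounds from below the distance to the arc within $2\Lambda\eps$ of $s_i$. By Lemma \ref{lem:feet}(b), the rest of the centerline is at least $3\sqrt\Lambda\,\eps$ away from $\bx$. Hence $d\ge a$ on the segment, and its endpoint is clear.

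Next, let $\by$ be any clear point and let $B=B(\by,\Lambda\eps/2)$. If a segment in $B$ starting at $\by$ comes within $2\eps$ of the centerline, then by Lemma \ref{lem:feet}(b) it meets a ball $B(\X(s_i+k\eps),3\eps)$, where $s_i$ is a foot of $\by$ and $k$ is an integer with $\abs k\le2\Lambda+1$. By Lemma \ref{lem:feet}(a), the center of this ball is at least $\eps(\Lambda+k^2/2)^{1/2}$ away from $\by$. These balls therefore subtend a total solid angle of at most $C\sum_k(\Lambda+k^2)^{-1}\le C\Lambda^{-1/2}$. Also, the points of $B$ which are not clear lie within $\sqrt\Lambda\,\eps$ of two arcs of length $4\Lambda\eps$, and fill a fraction at most $C/\Lambda$ of $B$.

For large $\Lambda$ we can thus find a clear point $\by'\in B$ whose first coordinate exceeds that of $\by$ by at least $\Lambda\eps/4$, and such that $d\ge\eps$ on the segment $[\by,\by']$. After at most $C/\eps$ such steps, the first coordinate exceeds that of every point of the centerline by $1$. From there we follow a ray in the first coordinate direction.
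\end{proof}

\subsection{Proof of Lemma \ref{lem:pressure}}
We use one inequality of Hardy type across the gap and another along it.

For each $(s,\theta)$, let $\ell\in(0,\eps]$ be the largest number such that $d=r$ on the ray \eqref{eq:coords} for $0<r<\ell$. These segments are disjoint and cover $U$ up to a null set. We claim that $\omega^2\le3\ell$ on each of them. This is clear if $\ell=\eps$. If $\ell<\eps$, the endpoint has a second foot with $d_2=\ell$. By Lemma \ref{lem:feet}(b), each point of the segment then has a second foot with $d_2\le2\ell$, so $g\le3\ell$.

On almost every segment $p$ and $r\p_rp$ are square integrable, and
\[
\int_0^\ell(\ell-2r)p^2\,dr=-2\int_0^\ell r(\ell-r)\,p\,\p_rp\,dr\,.
\]
By Young's inequality, $\ell\int_0^\ell p^2\,dr\le4\int_0^\ell rp^2\,dr+4\ell\int_0^\ell r^2\abs{\p_rp}^2\,dr$. Integrating in $(s,\theta)$ and using \eqref{eq:interior}, we obtain
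\begin{equation}\label{eq:across}
\norm{\omega p}_{L^2(U)}^2\le c\int_Ud\,p^2\,d\bx+c\norm{\nabla\bu}^2\,.
\end{equation}

Now let $\bar d=d_1d_2/g$ in $G$, so that $d/2\le\bar d\le d$, and set $\bm Y=\chi(g)\,\bar d\,\nabla g$. By \eqref{eq:gfacts},
\[
\nabla\bar d\cdot\nabla g=g^{-2}(d_2^2\bn_1+d_1^2\bn_2)\cdot\nabla g\ge0\,.
\]
Write $U_0=\{\bx\in G:g\le\eps/10\}$ and $U_1=U\setminus U_0$. Using \eqref{eq:gfacts} again,
\[
\div\bm Y\ge\frac d{2\eps}\,{\bf 1}_{U_0}-c\,d\,{\bf 1}_{U_1}\,,\qquad \abs{\bm Y}\le c\,\omega\,d\,.
\]
The field $\bm Y$ is Lipschitz and $O(d)$, while $p$ and $d\,\nabla p$ belong to $L^2$. Cutting off near $\Gamma_\eps$ therefore shows that $\int p^2\div\bm Y=-2\int p\,\bm Y\cdot\nabla p$. It follows that
\begin{equation}\label{eq:along}
\int_{U_0}d\,p^2\,d\bx\le c\norm{\omega p}_{L^2(U)}\norm{\nabla\bu}+c\int_{U_1}d\,p^2\,d\bx\,.
\end{equation}
On $U_1$ we have $\omega^2\ge\eps/10$. Splitting $U_1$ at $d=a$ and using Lemma \ref{lem:pointwise} gives
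\[
\int_{U_1}d\,p^2\,d\bx\le\frac{10a}{\eps}\norm{\omega p}_{L^2(U)}^2+c(a)\norm{\nabla\bu}^2\,.
\]
We insert this and \eqref{eq:along} into \eqref{eq:across}. Choosing $a$ small, depending only on $\eps$, and applying Young's inequality, we absorb $\norm{\omega p}_{L^2(U)}^2$ into the left side. \qed

\section{The lubrication identity}\label{sec:lub}
In this section we prove Lemma \ref{lem:lub}. Constants may depend on $A$. Let $(\bu,p)$ be the flow generated by $\bv$, so that $\norm{\nabla\bu}^2=a_{\X}(\bv,\bv)$. We write $I\approx I'$ if $\abs{I-I'}$ is bounded by the right side of \eqref{eq:lub}. On $\wt G$ we use the relative velocity $\bw=\bu-\bv_1$. Since $\int_Gg^{-2}\le J+c$, the bound \eqref{eq:rays} shows that
\begin{equation}\label{eq:errors}
\int_G\frac{\abs{\nabla\bu}}{g}\,d\bx\approx0\,,\qquad \int_{\wt G}\frac{\abs{\bw}}{g^2}\,d\bx\approx0\,.
\end{equation}

\subsection{The test field}
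In $G$, set
\[
z=\frac{d_1-d_2}{g}\in(-1,1)\,,\qquad \bN=\frac{\bn_1-\bn_2}{2}\,,\qquad \varphi(z)=\frac{3z-z^3}{4}\,.
\]
Then
\begin{equation}\label{eq:zN}
\bN=\bn_1-\tfrac12\nabla g=-\bn_2+\tfrac12\nabla g\,,\quad \bN\cdot\nabla g=0\,,\quad \abs{\bN}^2=1-\tfrac14\abs{\nabla g}^2\,,\quad \nabla z=\frac{2\bN-z\nabla g}{g}\,.
\end{equation}
Define
\[
\W^{\rm gap}=\frac{\V_1+\V_2}{2}+\varphi(z)(\V_2-\V_1)+\bm P\,,\qquad \bm P=-\frac{\varphi'(z)}{g}\,\bm Q\,,\qquad \bm Q=2\nabla g+z\abs{\nabla g}^2\bN\,.
\]
The field $\bm P$ is a parabolic profile which carries the flux $-\nabla g$ to leading order. Exchanging the labels of the feet changes the signs of $z$ and $\bN$ and leaves $\W^{\rm gap}$ unchanged, so $\W^{\rm gap}$ is well defined on $G$. Since $\varphi(\pm1)=\pm\frac12$ and $\varphi'(\pm1)=0$, it equals $\V_i$ where $d_i=0$. We put
\[
\W=\chi(g)\W^{\rm gap}+\big(1-\chi(g)\big)\chi(4d)\,\V(s(\bx))\,,
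\]
where $s(\bx)$ is the nearest foot. On the support of the second term, $d\le\eps/24$ and any other foot has $d_i\ge\eps/10-\eps/24>\eps/24$. So the nearest foot is unique there. Thus $\W\in\mc{V}$ has trace $\V$ and vanishes for $d\ge\eps$.

We compute derivatives in $G$, using \eqref{eq:zN} and the bounds $\nabla g=O(\sqrt g)$, $\nabla^2d_i=O(1)$. First,
\begin{gather*}
\nabla z\cdot\bm Q=\frac{2z\abs{\nabla g}^2(\abs{\bN}^2-1)}{g}=O(g)\,,\qquad \nabla g\cdot\bm Q=2\abs{\nabla g}^2\,,\\
\div\bm Q=2\Delta g+\frac{2\abs{\nabla g}^2}{g}+O(\sqrt g)\,,\qquad \nabla\bm Q=O(1)\,.
\end{gather*}
The two terms with $\abs{\nabla g}^2/g^2$ cancel in $\div\bm P$. Since $\varphi''=-3z/2$, we find
\[
\div\bm P=-\frac{2\varphi'(z)}{g}\Delta g+O(g^{-1/2})\,,\qquad \p_jP_i=\frac{6z}{g^2}\,\p_ig\,N_j+O(g^{-1})\,.
\]
Let $V'(\bx)$ be the sum of $\abs{\V_s(s_i)}$ over the feet of $\bx$ with $d_i<\eps$. By \eqref{eq:zN} and \eqref{eq:match}, $\bN\cdot(\V_2-\V_1)=\Delta g+O(\sqrt g)$. Hence
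\[
\div(\W^{\rm gap}-\bm P)=\frac{2\varphi'(z)}{g}\Delta g+O(g^{-1/2}+V')\,,\qquad \nabla(\W^{\rm gap}-\bm P)=O(g^{-1}+V')\,.
\]
The leading terms of the two divergences cancel. Outside $\{g\le\eps/10\}$ we simply have $\nabla\W=O(1+V')$. Altogether, in $U=\{0<d<\eps\}$,
\[
\div\W=O(\omega^{-1}+V')\,,\qquad \p_jW_i=6z\Psi(g)\,\p_ig\,N_j+O(\omega^{-2}+V')\,.
\]
Now $\norm{\omega^{-2}}_{L^2(U)}^2\le J+c$, and $\norm{V'/\omega}_{L^2(U)}\le c\norm{\V_s}_{L^2}$ by \eqref{eq:coords} and \eqref{eq:rays}. We insert $\W$ into \eqref{eq:weak} and bound the pressure term by $\norm{\omega p}_{L^2(U)}\norm{\omega^{-1}\div\W}_{L^2(U)}$. Lemma \ref{lem:pressure} then gives
\begin{equation}\label{eq:step1}
a_{\X}(\bv,\V)\approx6\int_Gz\,\Psi(g)\,\nabla g\cdot(\bN\cdot\nabla)\bu\,d\bx\,.
\end{equation}

The same construction proves \eqref{eq:crude}. For an arbitrary $\V\in H^1$, omit $\bm P$ from $\W$. Then $\abs{\nabla\W}\le c(\norm{\V}_{L^\infty}\omega^{-2}+V')$. By \eqref{eq:gfacts} and \eqref{eq:rays}, $\int_Gg^{-3}\le h^{-2}\int_Gg^{-1}\le ch^{-2}$. So \eqref{eq:weak} and Lemma \ref{lem:pressure} give
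\[
\abs{a_{\X}(\bv,\V)}\le c\norm{\nabla\bu}\,\norm{\omega^{-1}\nabla\W}_{L^2(U)}\le ch^{-1}\norm{\nabla\bu}\,\norm{\V}_{H^1}\,.
\]

\subsection{Integration across the gap}
We show that both terms on the left of \eqref{eq:lub} reduce to multiples of
\[
I=\int_{\wt G}\frac{\chi(g)}{g^3}\,(1-3z)\,\bw\cdot\nabla g\,d\bx\,.
\]
Let $\alpha(z)=\frac12(z-1)+\frac34(1-z^2)$, so that
\[
\alpha(z)-\alpha(-z)=z\,,\qquad \alpha(1)=0\,,\qquad 2\alpha'(z)=1-3z\,.
\]
By the first property, the integral in \eqref{eq:step1} equals the integral over $\wt G$ of the same expression with the factor $z$ replaced by $\alpha(z)$. We may then replace $\bN$ by $\bn_1$, because $\bn_1-\bN=\frac12\nabla g$ produces an error of the first type in \eqref{eq:errors}. Since $\p_r\bv_1=0$, this gives
\[
a_{\X}(\bv,\V)\approx6\int_{\wt G}\alpha(z)\Psi(g)\,\nabla g\cdot\p_r\bw\,d\bx\,.
\]
We integrate by parts along rays. At $r=0$ we have $\bw=0$. At $r=r_*$, either $z=1$ or $\Psi(g)=0$. So there are no boundary terms. By \eqref{eq:gfacts} and \eqref{eq:zN}, $\p_rz=2/g+O(1)$ and $\p_rg=O(g)$, and therefore
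\[
\p_r\big(\alpha(z)\Psi(g)\nabla g\big)=\frac{\chi(g)}{g^3}(1-3z)\nabla g+O(g^{-2})\,.
\]
The derivative of the Jacobian in \eqref{eq:coords} also contributes $O(g^{-2})$. By \eqref{eq:errors},
\begin{equation}\label{eq:step2}
a_{\X}(\bv,\V)\approx-6I\,.
\end{equation}

\subsection{The derivative of the contact functional}
Since $\div\bu=0$,
\begin{equation}\label{eq:flux}
-\int_{\Gamma_\eps}\Psi(g)\,\bv\cdot\bn\,dS=\int_G\bu\cdot\nabla\Psi(g)\,d\bx=\int_{\wt G}\Psi'(g)\,\bu\cdot\bn_1\,d\bx\,.
\end{equation}
Terms containing $\chi'(g)$ are supported where $g\ge\eps/10$ and are covered by \eqref{eq:errors}. So \eqref{eq:Jprime} becomes
\begin{equation}\label{eq:step3}
J'(\X)[\bv]=\int_{\wt G}\Psi'(g)\,\bw\cdot\bn_1\,d\bx\approx-2\int_{\wt G}\frac{\chi(g)}{g^3}\big(\bw\cdot\nabla g-\bw\cdot\bn_2\big)\,d\bx\,.
\end{equation}

To eliminate $\bw\cdot\bn_2$, let $F=\chi(g)\,d_2\,g^{-3}$ on $\wt G$. We claim that
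\begin{equation}\label{eq:exact}
\int_{\wt G}\bw\cdot\nabla F\,d\bx=0\,.
\end{equation}
Since $F+F^\sharp=\Psi(g)$, the integral $\int_{\wt G}\bu\cdot\nabla F$ equals the quantity in \eqref{eq:flux}. Next, $F$ vanishes where $d_2=0$ or $g\ge\eps/6$. Its extension by zero is thus a Lipschitz function of $(s,\theta,r)$, equal to $\Psi(g)$ at $r=0$. For smooth $\bv$, \eqref{eq:derivs} and \eqref{eq:coords} give $\div\bv_1\,d\bx=\X_s\cdot\bv_s\,(\eps+r)\,dr\,d\theta\,ds$. By the divergence theorem,
\[
\int_{\wt G}\bv_1\cdot\nabla F\,d\bx=-\int_{\Gamma_\eps}\Psi(g)\,\bv\cdot\bn\,dS-\ip{\X_s\cdot\bv_s,\psi}\,,\qquad \psi(s)=\iint F\,(\eps+r)\,dr\,d\theta\,.
\]
As $\psi$ is Lipschitz, this identity extends to $\bv\in H^{1/2}$ by density. The last term vanishes for inextensible $\bv$, which proves \eqref{eq:exact}.

Expanding $\nabla F$ in \eqref{eq:exact} and using $d_2/g=(1-z)/2$, we obtain
\[
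\int_{\wt G}\frac{\chi(g)}{g^3}\,\bw\cdot\bn_2\,d\bx\approx\frac32\int_{\wt G}\frac{\chi(g)}{g^3}(1-z)\,\bw\cdot\nabla g\,d\bx\,.
\]
Since $-2+3(1-z)=1-3z$, substitution into \eqref{eq:step3} gives $J'(\X)[\bv]\approx I$. Together with \eqref{eq:step2}, this proves \eqref{eq:lub}. \qed

\section{An inextensible separating field}\label{sec:field}
In this section we prove Lemma \ref{lem:field}.

\subsection{Construction}
The point $\X(s)$ has $s$ as a foot, and it has at most one other foot $\sigma=\sigma(s)$. When $\sigma$ exists, let $\varrho=\abs{\X(\sigma)-\X(s)}>2\eps$ and set
\[
\bb(s)=\chi\Big(\frac{\varrho-2\eps}{2}\Big)\frac{\X(\sigma)-\X(s)}{\varrho}\,.
\]
Otherwise set $\bb(s)=0$. Thus $\bb$ points toward the neighboring strand, and it is compactly supported in the open set where $\sigma$ exists. By \eqref{eq:derivs},
\[
\sigma_s=\frac{\X_s(s)\cdot\X_s(\sigma)}{1-(\X(s)-\X(\sigma))\cdot\bk(\sigma)}\,,
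\]
and the denominator is at least $\frac12$. Hence
\begin{equation}\label{eq:b}
\abs{\bb}\le1\,,\qquad \abs{\bb_s}\le c\,,\qquad\text{and, if }\X\in C^3\,,\quad\abs{\bb_{ss}}\le c(1+\norm{\bk_s}_{L^\infty})\,.
\end{equation}

Let $\bx\in G$, so that $\abs{\X(s_2)-\X(s_1)}\le2\eps+g$. We apply Lemma \ref{lem:feet}(a),(b) to the point $\X(s_1)$. It follows that $\sigma(s_1)$ exists, that $\varrho(s_1)\le2\eps+g$, and that $\frac12\abs{\sigma(s_1)-s_2}^2\le(2\eps+g)^2-4\eps^2$. In particular, the cutoff in $\bb(s_1)$ equals $1$. Using also $\bn_2=-\bn_1+O(\sqrt g)$, we get
\begin{equation}\label{eq:bn}
\X(s_2)-\X(s_1)=2\eps\bn_1+O(\sqrt g)\,,\qquad \bb(s_i)=\bn_i+O(\sqrt g)\quad(i=1,2)\,.
\end{equation}

Let $q(y)=\eps y^2/(1-\eps y)$, so that $y+q(y)=y/(1-\eps y)$, and define
\[
\bm H=\bk+q(\bk\cdot\bb)\,\bb-\eps^{-1}\bb\,,\qquad \bm Z=\X-\X(0)+\eps\bb\,.
\]
By \eqref{eq:bn} and the formula for $\Delta d_i$ in \eqref{eq:derivs},
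\[
\bm H_i\cdot\bn_i=-\Delta d_i+O(\sqrt g)\,,\qquad \bm Z_1\cdot\bn_1+\bm Z_2\cdot\bn_2=O(\sqrt g)\,.
\]
So $\bm H$ opens the gap at the required rate, and $\bm Z$ leaves the gap unchanged to leading order. We use $\bm Z$ to correct the total length. Since
\[
\int_\T\bm Z\cdot\bk\,ds=-1+\eps\int_\T\bb\cdot\bk\,ds\le-\tfrac12\,,
\]
there is a number $\lambda=O(1)$ such that $\bm U=\bm H+\lambda\bm Z$ satisfies $\int_\T\bm U\cdot\bk\,ds=0$. Finally, we add a tangential field:
\[
\V=\bm U+\beta\X_s\,,\qquad \beta(s)=-\bm U\cdot\X_s+\int_0^s\bm U\cdot\bk\,ds'\,.
\]
The function $\beta$ is periodic and $O(1)$, and $\X_s(s_i)\cdot\bn_i=0$. Therefore $\V$ satisfies \eqref{eq:match} with $A=c$. Since $\beta_s=-\bm U_s\cdot\X_s$,
\[
\V_s=\Pi\bm U_s+\beta\bk\,,\qquad \Pi={\bf I}-\X_s\otimes\X_s\,,
\]
and so $\V$ is inextensible.

\subsection{The elastic work}
We have $\X_s\cdot\bk_s=-\abs{\bk}^2=O(1)$. By \eqref{eq:b},
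\[
\V_s=\bk_s+q'(\bk\cdot\bb)(\bb\cdot\bk_s)\Pi\bb+O(1)\,,
\]
and $\abs{q'(\bk\cdot\bb)}\le C\Lambda^{-2}\le\frac14$ by (H1). This gives the bound for $\norm{\V_s}_{L^2}$, as well as
\[
-\ip{\X_{ssss},\V}=\int_\T\bk_s\cdot\V_s\,ds\ge\tfrac12\norm{\bk_s}_{L^2}^2-c\,.
\]
This proves the lemma for $\delta=0$.

For $\delta>0$, the quantity $-\ip{\mc{A}_\delta\X,\V}$ contains the additional term $\delta\int_\T\bk_{ss}\cdot\V_{ss}\,ds$. We differentiate once more, using \eqref{eq:b} and $\X_s\cdot\bk_{ss}=-3\bk\cdot\bk_s$:
\[
\V_{ss}=\bk_{ss}+q'(\bk\cdot\bb)(\bb\cdot\bk_{ss})\Pi\bb+O\big(1+\abs{\bk_s}^2+\norm{\bk_s}_{L^\infty}\big)\,.
\]
Now $\norm{\bk_s}_{L^2}^2\le M/\delta$ and $\norm{\bk_s}_{L^\infty}^2\le C\norm{\bk_s}_{L^2}\norm{\bk_{ss}}_{L^2}$. So the remainder has $L^2$ norm at most $c(\delta,M)(1+\norm{\bk_{ss}}_{L^2}^{1/2})$, and
\[
\int_\T\bk_{ss}\cdot\V_{ss}\,ds\ge\tfrac34\norm{\bk_{ss}}_{L^2}^2-c(\delta,M)\norm{\bk_{ss}}_{L^2}\big(1+\norm{\bk_{ss}}_{L^2}^{1/2}\big)\ge-c(\delta,M)\,.
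\]
This proves the lemma for $\delta>0$. \qed

\section{Local theory at arbitrarily small gaps}\label{sec:local}
In this section we prove Lemma \ref{lem:local}. We rely on two standard results.

\emph{Maximal regularity} \cite{deSimon}. Let $\mc{H}$ be a nonnegative self-adjoint operator on a Hilbert space. If $Y_t+\mc{H}Y=F$ on a time interval and $Y$ vanishes initially, then $\norm{\mc{H}Y}_{L^8_t}\le C\norm{F}_{L^8_t}$. The constant is absolute, because the symbol $\mc{H}(i\xi+\mc{H})^{-1}$ satisfies the Mikhlin bounds with constant $1$.

\emph{Quasilinear equations} (\cite{CL}; see \cite[Theorem 2.1]{KPW}). Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, and let $E_\gamma=(E_0,E_1)_{7/8,8}$ be the trace space of $W^{1,8}_tE_0\cap L^8_tE_1$. Suppose that $Y\mapsto\mc{H}(Y)\in\mc{L}(E_1,E_0)$ and $Y\mapsto F(Y)\in E_0$ are locally Lipschitz on an open subset of $E_\gamma$, and that $\mc{H}(Y_0)$ has maximal $L^8$ regularity on bounded intervals. Then $Y_t+\mc{H}(Y)Y=F(Y)$, $Y(0)=Y_0$, has a unique local solution in $W^{1,8}_tE_0\cap L^8_tE_1$.

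We take $E_0=H^{1/2}$ and $E_1=H^{2m-1/2}$. Then $E_\gamma\subset H^3$ for $\delta=0$, and $E_\gamma\subset H^{9/2}$ for $\delta>0$.

\subsection{Dependence of the NtD map on the curve}

\begin{lemma}[Comparison of nearby filaments]\label{lem:compare}
\leavevmode
\begin{enumerate}
\item[(i)] On the set of curves embedded at radius $\eps$, the map $\X\mapsto\mc{L}_\eps(\X)\in\mc{L}(H^{-1/2},H^{1/2})$ is locally Lipschitz with respect to the $C^2$ norm.
\item[(ii)] There is $\mu=\mu(\eps,h_0)>0$ such that, if $\X,\wt\X\in\mc{X}_\eps(h_0)$ and $\norm{\X-\wt\X}_{C^1}\le\mu$, then $a_{\X}\le(1+C\Lambda^{-2})a_{\wt\X}$ as quadratic forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bm R(s)$ be the rotation of least angle which takes the unit tangent of $\X$ to that of $\wt\X$. Choose $\vartheta\in(0,\eps]$ such that $\X$ is embedded at radius $\eps+\vartheta$. With $s=s(\bx)$ the nearest parameter, let
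\[
\Theta(\bx)=\bx+\zeta\big(d(\bx)/\vartheta\big)\Big(\wt\X(s)-\X(s)+(\bm R(s)-{\bf I})(\bx-\X(s))\Big)\,,
\]
where $\zeta$ is a fixed cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Suppose that $\beta:=\norm{\nabla\Theta-{\bf I}}_{L^\infty}\le\frac12$. Then $\Theta$ is a bi-Lipschitz homeomorphism of $\R^3$. It maps each cross section of the first filament onto the corresponding cross section of the second, and hence the first fluid domain onto the second.

Let $(\bu,p)$ and $(\wt\bu,\wt p)$ be the flows generated by the same $\bv$ about the two filaments. The field $\W=\wt\bu\circ\Theta$ lies in $\mc{V}$ and has trace $\bv$. It satisfies $\norm{\nabla\W}\le(1+C\beta)\norm{\nabla\wt\bu}$ and $\norm{\div\W}\le C\beta\norm{\nabla\wt\bu}$, and $\div\W=0$ for $d>\vartheta$. By \eqref{eq:weak},
\begin{equation}\label{eq:compare}
\norm{\nabla\bu}^2\le\Big((1+C\beta)\norm{\nabla\bu}+C\beta\norm{p}_{L^2(0<d<\vartheta)}\Big)\norm{\nabla\wt\bu}\,.
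\end{equation}

For (i), let both curves vary in a small $C^2$-neighborhood of a given curve, on which constants may now depend. We can keep $\vartheta$ fixed, and then $\beta\le c\norm{\X-\wt\X}_{C^2}$. Also $\norm{p}_{L^2(\Omega_\eps)}\le c\norm{\nabla\bu}$ uniformly on the neighborhood. Indeed, transporting a right inverse of the divergence by a map of the form $\Theta$ gives an approximate right inverse, which can be corrected by a Neumann series. So \eqref{eq:compare} gives $a_{\X}\le(1+c\norm{\X-\wt\X}_{C^2})a_{\wt\X}$. Exchanging the two curves proves (i).

For (ii), let $\ell=\min(h_0/4,\eps)$ and $\vartheta\le\ell$. The coordinates \eqref{eq:coords} are injective for $r\le\ell$, and $d=r$ there. We apply Hardy's inequality
\[
\int_0^\ell\abs{p(r)-p(\ell)}^2\,dr\le4\int_0^\ell r^2\abs{\p_rp}^2\,dr
\]
on each ray. By \eqref{eq:interior} and Lemma \ref{lem:pointwise},
\[
\norm{p}_{L^2(0<d<\vartheta)}^2\le\big(C+c(h_0)\vartheta\big)\norm{\nabla\bu}^2\,.
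\]
Fix $\vartheta$ with $c(h_0)\vartheta\le1$ and let $\mu=\vartheta\Lambda^{-2}$. We have $\abs{\bm R-{\bf I}}\le C\mu$, and $\eps\abs{\bm R_s}\le C\Lambda^{-2}$ by (H1). Hence $\beta\le C(\mu/\vartheta+\Lambda^{-2})\le C\Lambda^{-2}$, and \eqref{eq:compare} gives (ii).
\end{proof}

Up to translations, $\mc{X}_\eps(h_0)$ is totally bounded in $C^1$. Comparing each of its curves with one of finitely many by (ii), we obtain Lemma \ref{lem:local}(b).

\subsection{Proof of Lemma \ref{lem:local}(a): existence and uniqueness}
We eliminate the tension and then extend the equation off the constraint set so that it becomes parabolic in every direction. Let $\p_s^{-1}$ be the Fourier multiplier $(2\pi ik)^{-1}$, set to zero at $k=0$, and let $\ip{\p_s}=(1-\p_s^2)^{1/2}$. Define $\mc{B}:H^{1/2}\to H^{-1/2}$ and $\mc{C}:H^{-1/2}\to H^{1/2}$ by
\[
\mc{B}\bv=\X_s\cdot\bv_s\,,\qquad \mc{C}\ff=\X_s\cdot\p_s^{-1}\ff\,.
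\]
These operators are bounded linear functions of $\X\in C^{1,3/4}$. We have $\mc{B}^*\tau=-(\tau\X_s)_s$ and
\[
\mc{S}:=-\mc{C}\mc{B}^*=-\mc{B}\mc{C}^*\,,\qquad \mc{S}\tau=\abs{\X_s}^2\tau-\X_s\cdot\int_\T\tau\X_s\,ds\,.
\]
For a unit-speed curve,
\begin{equation}\label{eq:matrix}
\bm E:={\bf I}-\int_\T\X_s\otimes\X_s\,ds\ge\frac{3}{16\norm{\bk}_{L^2}^2}\,{\bf I}\,.
\end{equation}
Indeed, for any unit vector $\be$ the function $\be\cdot\X_s$ has a zero, so $\abs{\be\cdot\X_s}\le\frac12$ on an interval of length $1/(4\norm{\bk}_{L^2}^2)$. It follows that $\mc{S}$ is invertible on $H^{1/2}$, with $\mc{S}^{-1}\psi=\psi+\X_s\cdot\bm E^{-1}\int_\T\psi\X_s\,ds$.

We work on the $C^2$-open set of curves which are embedded at radius $\eps$ and for which $\mc{S}$ is invertible. In this subsection, constants may depend on the curve. Since $\mc{S}$ is invertible, $\mc{B}^*$ is bounded below, so $\mc{B}\mc{L}_\eps\mc{B}^*$ is coercive. Define
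\[
\mc{K}=\mc{L}_\eps-\mc{L}_\eps\mc{B}^*(\mc{B}\mc{L}_\eps\mc{B}^*)^{-1}\mc{B}\mc{L}_\eps\,,\qquad \wh{\mc{K}}=\mc{K}+\mc{C}^*\ip{\p_s}\mc{C}\,.
\]
Then $\mc{B}\mc{K}=0$, and \eqref{eq:evol} is equivalent to $\X_t=-\mc{K}\mc{A}_\delta\X$, $\abs{\X_s}=1$, with $\tau=-(\mc{B}\mc{L}_\eps\mc{B}^*)^{-1}\mc{B}\mc{L}_\eps\mc{A}_\delta\X$.

Given $\ff\in H^{-1/2}$, write $\ff=\ff'+\mc{B}^*\psi$ with $\psi=(\mc{B}\mc{L}_\eps\mc{B}^*)^{-1}\mc{B}\mc{L}_\eps\ff$. Then
\begin{equation}\label{eq:Kvar}
\ip{\ff,\mc{K}\ff}=\ip{\ff',\mc{L}_\eps\ff'}=\max_{\mc{B}\bv=0}\big(2\ip{\ff,\bv}-a_{\X}(\bv,\bv)\big)\,.
\end{equation}
So $\ip{\ff,\wh{\mc{K}}\ff}$ controls $\norm{\ff'}_{H^{-1/2}}^2+\norm{\mc{C}\ff}_{H^{1/2}}^2$. Since $\mc{S}\psi=\mc{C}\ff'-\mc{C}\ff$, it also controls $\norm{\psi}_{H^{1/2}}^2$. Hence $\wh{\mc{K}}:H^{-1/2}\to H^{1/2}$ is symmetric and coercive. By Lemma \ref{lem:compare}(i), it is locally Lipschitz in $\X\in C^2$. Give $H^{1/2}$ the equivalent inner product $\ip{\wh{\mc{K}}^{-1}\cdot,\cdot}$. Then $\wh{\mc{K}}\mc{A}_\delta$, with domain $H^{2m-1/2}$, is the nonnegative self-adjoint operator associated with the closed form $\ip{\mc{A}_\delta\cdot,\cdot}$ on $H^m$. In particular, it has maximal regularity.

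For any curve, set $y=\abs{\X_s}^2-1$ and $Y=y_{ss}-\delta y_{ssss}$. By the product rule,
\begin{equation}\label{eq:N}
\mc{C}\mc{A}_\delta\X=\tfrac12Y+\mc{N}(\X)\,,\qquad \mc{N}(\X):=-\abs{\X_{ss}}^2+\delta\big(2\p_s^2\abs{\X_{ss}}^2-\abs{\X_{sss}}^2\big)\,.
\end{equation}
The map $\mc{N}:E_\gamma\to H^{1/2}$ is locally Lipschitz. The quasilinear theorem above therefore gives a unique maximal solution of
\begin{equation}\label{eq:extended}
\X_t+\wh{\mc{K}}(\X)\mc{A}_\delta\X=\mc{C}^*\ip{\p_s}\mc{N}(\X)\,,\qquad \X(0)=\X^{\rm in}\,.
\end{equation}
By \eqref{eq:N}, this equation reads $\X_t=-\mc{K}\mc{A}_\delta\X-\frac12\mc{C}^*\ip{\p_s}Y$. Every solution of \eqref{eq:evol} solves it, which proves uniqueness.

For existence we must show that $y\equiv0$. We have $y_t=2\mc{B}\X_t=\mc{S}\ip{\p_s}Y$. We pair this equation with $y-Y\in L^8_tH^{1/2}$. Note that $\mc{S}$ is symmetric, that $\mc{S}Y=Y+yY-\X_s\cdot\int_\T Y\X_s\,ds$, and that $\abs{\int_\T Y\X_s\,ds}\le c\norm{y}_{H^{m-1}}$ because $\X_s\in H^2$. On compact time intervals we obtain
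\[
\frac12\frac d{dt}\int_\T\big(y^2+y_s^2+\delta y_{ss}^2\big)\,ds\le-\big(1-C\norm{y}_{H^1}\big)\norm{Y}_{H^{1/2}}^2+c\norm{Y}_{H^{1/2}}\norm{y}_{H^{m-1}}\,.
\]
The right side is at most $c\norm{y}_{H^{m-1}}^2$ for as long as $C\norm{y}_{H^1}\le\frac12$. Since $y(0)=0$, Gr\"onwall's inequality and continuity give $y\equiv0$. This proves (a), in fact for all unit-speed data in $E_\gamma$ which are embedded at radius $\eps$. \qed

\subsection{Proof of Lemma \ref{lem:local}(c): continuation}
Here $c$ may depend on $h_0$, $\delta$ and the initial energy. By part (b) and \eqref{eq:energy}, $\X_t\in L^2(0,T;H^{1/2})$. Hence $\X(t)$ is Cauchy in $H^{1/2}$ as $t\to T$. By (H1) and interpolation, it is also Cauchy in $C^{1,3/4}$, so $\mc{B}$ and $\mc{C}$ are Cauchy in operator norm. By part (b) and \eqref{eq:matrix}, the operators $\mc{B}\mc{L}_\eps\mc{B}^*$ and $\wh{\mc{K}}$ are bounded and coercive uniformly in $t<T$.

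Choose $t_0<T$ with $\X(t_0)\in E_1$, and let $\wh{\mc{K}}_0=\wh{\mc{K}}(\X(t_0))$. If $t_0$ is close enough to $T$, then
\begin{equation}\label{eq:freeze}
(1-C\Lambda^{-2})\wh{\mc{K}}_0\le\wh{\mc{K}}(\X(t))\le(1+C\Lambda^{-2})\wh{\mc{K}}_0\qquad\text{for }t_0\le t<T\,.
\end{equation}
To see this, first replace $\mc{L}_\eps(\X(t))$ by $\mc{L}_\eps(\X(t_0))$ in the definition of $\wh{\mc{K}}(\X(t))$. By Lemma \ref{lem:compare}(ii) and \eqref{eq:Kvar}, this changes the quadratic form by a factor between $1-C\Lambda^{-2}$ and $1+C\Lambda^{-2}$. Then replace $\mc{B}$ and $\mc{C}$ by their values at $t_0$. This change tends to zero in operator norm as $t_0\to T$, so by uniform coercivity it is eventually at most $\Lambda^{-2}\wh{\mc{K}}_0$.

Let $\norm{\bv}_0^2=\ip{\wh{\mc{K}}_0^{-1}\bv,\bv}$. Since the operators are symmetric, \eqref{eq:freeze} implies
\[
\norm{(\wh{\mc{K}}_0-\wh{\mc{K}}(\X))\mc{A}_\delta\X}_0\le C\Lambda^{-2}\norm{\wh{\mc{K}}_0\mc{A}_\delta\X}_0\,.
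\]
The nonlinearity is of lower order. For $\delta=0$, $\norm{\mc{N}}_{H^{1/2}}\le C\norm{\bk}_{L^\infty}\norm{\bk}_{H^{1/2}}$. For $\delta>0$, we write $\mc{N}=-\abs{\bk}^2+\delta(4\bk\cdot\bk_{ss}+3\abs{\bk_s}^2)$. Then
\[
\norm{\mc{N}}_{H^{1/2}}\le c\big(\norm{\bk}_{H^1}\norm{\bk}_{H^{5/2}}+\norm{\bk}_{H^2}\norm{\bk}_{H^{3/2}}\big)\le c\norm{\bk}_{H^1}\norm{\bk}_{H^{5/2}}\,,
\]
and $\norm{\bk}_{H^1}$ is bounded by the energy. In both cases $\norm{\mc{N}}_{H^{1/2}}\le c\norm{\bk}_{H^{2m-7/2}}$, whereas $\norm{\wh{\mc{K}}_0\mc{A}_\delta\X}_0$ is comparable to $\norm{\bk}_{H^{2m-5/2}}$. By interpolation,
\[
\norm{\mc{C}^*\ip{\p_s}\mc{N}}_0\le\Lambda^{-2}\norm{\wh{\mc{K}}_0\mc{A}_\delta\X}_0+c\,.
\]
We now apply maximal regularity for the operator $\wh{\mc{K}}_0\mc{A}_\delta$, in the norm $\norm{\cdot}_0$, to $\X-\X(t_0)$. By \eqref{eq:extended}, for every $T'\in(t_0,T)$,
\[
\norm{\wh{\mc{K}}_0\mc{A}_\delta\X}_{L^8(t_0,T')}\le C\Lambda^{-2}\norm{\wh{\mc{K}}_0\mc{A}_\delta\X}_{L^8(t_0,T')}+cT^{1/8}\big(1+\norm{\X(t_0)}_{E_1}\big)\,.
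\]
The constant $C$ is absolute, so the first term on the right can be absorbed when $\Lambda$ is large. Thus \eqref{eq:class} holds with $T'=T$, and $\X(t)$ has a limit in $E_\gamma$ as $t\to T$. The limit has unit speed, satisfies (H1), and has gap at least $h_0$. By Lemma \ref{lem:feet}(d), it is embedded at radius $\eps$. Restarting from it extends the solution past $T$. \qed

\section{The elastic force on a knot}\label{sec:knot}
Finally we prove Lemma \ref{lem:knot}. The idea is that a small force would make the curve so nearly planar that it could not be knotted.

Let $\ff=-\mc{A}_\delta\X+(\tau\X_s)_s$ and $\bm\Phi=\p_s^{-1}\ff$. We may assume that $\norm{\ff}_{H^{-1}}\le\eta\le1$, since $\eta$ will be an absolute constant and $\eps<1$. The F\'ary--Milnor theorem \cite{Milnor} gives $\int_\T\abs{\bk}\,ds\ge4\pi$. Hence
\[
\big\|\abs{\bk}-4\pi\big\|_{L^2}^2+\delta\norm{\bk_s}_{L^2}^2\le\mc{E}_\delta(\X)-16\pi^2\le\eta\,.
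\]
Also $\abs{\bk}^2=-\X_s\cdot\bk_s\le\abs{\bk_s}$. So the function $\mc{N}$ of \eqref{eq:N} satisfies, after two integrations by parts,
\begin{equation}\label{eq:Nsmall}
\Big|\int_\T(\mc{N}+16\pi^2)\psi\,ds\Big|\le C\sqrt\eta\,\big(\norm{\psi}_{L^\infty}+\sqrt\delta\,\norm{\psi_{ss}}_{L^2}\big)\qquad\text{for all }\psi\in H^2(\T)\,.
\end{equation}
Integrating the definition of $\ff$ once gives
\begin{equation}\label{eq:once}
(\delta\p_s^4-\p_s^2+\tau)\X_s=\bm\Phi+\bm a\,,\qquad \bm a=\int_\T\tau\X_s\,ds\,.
\end{equation}
Taking the scalar product with $\X_s$ shows that $\tau=\mc{N}+(\bm\Phi+\bm a)\cdot\X_s$. Since $\int_\T\X_s\,ds=0$, it follows that
\[
\bm E\bm a=\int_\T\big(\mc{N}+16\pi^2+\bm\Phi\cdot\X_s\big)\X_s\,ds\,.
\]
By \eqref{eq:matrix} and \eqref{eq:Nsmall}, $\abs{\bm a}\le C\sqrt\eta$. Therefore \eqref{eq:Nsmall} also holds with $\tau$ in place of $\mc{N}$.

Choose a unit vector $\be$ orthogonal to both $\int_\T\X_s\cos4\pi s\,ds$ and $\int_\T\X_s\sin4\pi s\,ds$. Then $y=\be\cdot\X_s$ has no Fourier modes at $k=0,\pm2$, and by \eqref{eq:once},
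\begin{equation}\label{eq:y}
(\delta\p_s^4-\p_s^2-16\pi^2)y=\be\cdot(\bm\Phi+\bm a)-(\tau+16\pi^2)y\,.
\end{equation}
For small $\eta$, the symbol $\delta(2\pi k)^4+(2\pi k)^2-16\pi^2$ is negative at $k=\pm1$ and positive for $\abs k\ge3$. In both cases its modulus is at least $C^{-1}(\delta k^4+k^2)$.

Let $\wt y$ be $y$ with the signs of the modes $k=\pm1$ reversed, and let $\norm{y}_\delta^2=\norm{y_s}_{L^2}^2+\delta\norm{y_{ss}}_{L^2}^2$. The product $\psi=y\wt y$ satisfies $\norm{\psi}_{L^\infty}+\sqrt\delta\norm{\psi_{ss}}_{L^2}\le C\norm{y}_\delta^2$. Testing \eqref{eq:y} with $\wt y$, which has mean zero, we get
\[
\norm{y}_\delta^2\le C\norm{\bm\Phi}_{L^2}\norm{y}_\delta+C\sqrt\eta\,\norm{y}_\delta^2\,.
\]
We fix $\eta$ small enough to absorb the last term. Then $\norm{\be\cdot\X_s}_{L^\infty}\le C\norm{\ff}_{H^{-1}}$.

Suppose that $\norm{\be\cdot\X_s}_{L^\infty}\le\eps$, and consider the regular curves $\X-\lambda(\be\cdot\X)\be$ for $0\le\lambda\le1$. The chord between $s$ and $s'$ changes by at most $\eps\abs{s-s'}$ along this family. For $\X$, this chord is longer than $2\eps$ if $s$ and $s'$ are remote, and has length at least $\frac12\abs{s-s'}$ otherwise, by \eqref{eq:chord}. So every curve of the family is embedded. Then $\X$ is isotopic to a simple planar curve, which contradicts the assumption that it is knotted. Hence $\norm{\ff}_{H^{-1}}\ge\eps/C$. \qed

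\end{document}
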